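\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\charfun}{\mathbf 1}

\begin{document}
\title{A short proof of the variation inequalities for smartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Passenbrunner [arXiv:2409.13227] extended an inequality of N.G.~Makarov from dyadic
martingales to smartingales, their piecewise polynomial counterparts on convex bodies in
$\mathbb R^d$: a sufficiently sparse smartingale $(f_n)$ with bounded differences and
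infinite variation satisfies
\[
	\liminf_{n\to\infty}\frac{f_n}{\sum_{k\leq n}\mathbb E_k|\Delta f_k|}>0
\]
on a set of Hausdorff dimension $d$, and a bounded one has finite variation on a set of
that dimension. We give a short proof of both statements, which also shows that sparseness
is unnecessary. It rests on an explicit recursion for a new measure and on the convergence
of positive supermartingales.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Consider a dyadic martingale $(M_n)$ that starts at $0$, does not vanish identically, and
has uniformly bounded differences $\Delta M_n=M_n-M_{n-1}$. By a theorem of N.G.~Makarov
\cite[Proposition~6.16]{Makarov}, the points at which
\begin{equation}\label{eq:makarov}
	\liminf_{n\to\infty}\frac{M_n}{\sum_{k=1}^n|\Delta M_k|}>0
\end{equation}
form a set of Hausdorff dimension one. His method is to pass to a measure under which
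$M_n-\lambda\sum_{k\leq n}|\Delta M_k|$ is a martingale, and then to apply the law of the
iterated logarithm (LIL).

There are parallel results in function theory. J.~Bourgain \cite{Bourgain} proved that a
bounded analytic function on the disc has finite radial variation in a set of directions
of dimension one, and P.A.~Mozolyako and V.P.~Havin \cite{MozolyakoHavin} developed his
method for positive harmonic functions on smooth domains. Analogues of \eqref{eq:makarov}
along a radius were found for Bloch functions by P.W.~Jones and P.F.X.~M\"uller
\cite{JonesMueller} and, in higher dimensions, by P.F.X.~M\"uller and K.~Riegler
\cite{MuellerRiegler}.

Our subject is the version of \eqref{eq:makarov} that M.~Passenbrunner
\cite[Theorem~4.2]{Passenbrunner} obtained for the local orthonormal systems of
J.~Gulgowski, A.~Kamont and M.~Passenbrunner \cite{GKP}. Its setting is as follows.

Let $\Omega\subset\mathbb R^d$ be compact and convex with non-empty interior, and let
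$\mathbb P=|\cdot|$ be Lebesgue measure, scaled so that $|\Omega|=1$. Put
$\mathscr A_0=\{\Omega\}$. For $n\geq1$, the partition $\mathscr A_n$ arises by splitting
every $A\in\mathscr A_{n-1}$ into two convex Borel sets $A',A''$ with $0<|A'|\leq|A''|$.
The members of these partitions are called \emph{atoms}. We write $\mathscr F_n$ for the
$\sigma$-algebra generated by $\mathscr A_n$ and $\mathbb E_n$ for the operator that
averages over each atom in $\mathscr A_n$ with respect to $\mathbb P$. Let $S$ be a
finite-dimensional space of real polynomials. Throughout, we make the assumptions that
\cite[Theorem~4.2]{Passenbrunner} places on these data:
\begin{enumerate}
	\item Some $g\in S$ satisfies $c_0\leq g\leq1$ on $\Omega$, where $c_0>0$.
	\item The width of every atom, i.e., the least distance between two parallel
	hyperplanes enclosing it, is at least a fixed positive multiple of its diameter.
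	\item Siblings have comparable measure: the ratios $|A'|/|A''|$ are bounded away
	from zero.
\end{enumerate}
The constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $\Omega$, $S$
and the constants in (1)--(3). We set $\|u\|_A=\sup_A|u|$ and
$\osc_A u=\sup_A u-\inf_A u$.

Only elementary properties of polynomials will be needed. By F.~John's theorem
\cite{John}, a convex body in $\mathbb R^d$ contains an ellipsoid whose concentric
$d$-fold dilate contains the body. So, by (2), every atom $A$ lies between two concentric
balls of radii $\simeq\diam A$, and $|A|\simeq(\diam A)^d$. Rescaling these balls and using
the equivalence of all norms on the polynomials of a given maximal degree, we get the
inequalities of Remez and Markov type
\begin{equation}\label{eq:poly}
	\int_A u^2\dif\mathbb P\gtrsim|A|\,\|u\|_A^2,\qquad
	\|\nabla u\|_A\lesssim\frac{\|u\|_A}{\diam A},\qquad u\in S.
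\end{equation}
By (3), there is $q\in(0,1)$ with $|A''|\leq q^d|A|$ for all atoms $A$. Hence, if $k\leq n$
and $B\in\mathscr A_n$ is contained in $A\in\mathscr A_k$, then
\begin{equation}\label{eq:osc}
	\diam B\lesssim q^{n-k}\diam A,\qquad
	\osc_B u\lesssim q^{n-k}\|u\|_A,\qquad u\in S.
\end{equation}

Let $S_n$ be the space of functions on $\Omega$ that agree with an element of $S$ on each
atom in $\mathscr A_n$. A sequence $(f_n)_{n\geq0}$ with $f_n\in S_n$ is a
\emph{smartingale} if each difference $\Delta f_n=f_n-f_{n-1}$ is orthogonal to $S_{n-1}$
in $L^2(\mathbb P)$, that is,
\begin{equation}\label{eq:smart}
	\int_A u\,\Delta f_n\dif\mathbb P=0,\qquad u\in S,\ A\in\mathscr A_{n-1},\ n\geq1.
\end{equation}
We measure its variation by the $\mathscr F_{n-1}$-measurable functions
\[
	a_n=\sum_{A\in\mathscr A_{n-1}}\|\Delta f_n\|_A\charfun_A,\qquad
	V_n=\sum_{k=1}^n a_k,
\]
and put $V_0=0$. Both $|\Delta f_n|$ and $\mathbb E_n|\Delta f_n|$ are at most $a_n$.

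The proof in \cite{Passenbrunner} constructs a measure under which a perturbation of
$(f_n)$ is again a smartingale. This requires solving a linear system on every atom with
uniform bounds for the inverse matrices. To have enough unknowns, $(f_n)$ is assumed to be
\emph{$\ell$-sparse}: any two non-zero differences are separated by at least $\ell$
vanishing ones, where $\ell$ depends on $S$ and the atoms. An upper LIL estimate for
smartingales is then derived from a comparison of square functions.

We ask less of the new measure, namely only that $\Delta f_n$ has conditional mean
$\gtrsim\lambda a_n$. Such a measure can be written down directly if its approximating
densities are themselves taken to form a smartingale; this is done in
Section~\ref{sec:measure}. In Section~\ref{sec:super}, one convexity inequality takes the
place of the LIL. The two steps combine to Theorem~\ref{thm:main}, which contains
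\cite[Theorem~4.2]{Passenbrunner} and has no sparseness assumption. The exact change of
measure and the LIL estimate of \cite{Passenbrunner} are neither used nor reproved.

The plan of tilting the measure by a small parameter $\lambda$ and letting $\lambda\to0$ is
Makarov's, and is also followed in \cite{Passenbrunner}. Our recursion is a variant of a
Riesz product. It is close in spirit to \cite{Bourgain,MozolyakoHavin}, where a measure is
built from the direction of the gradient and the variation is estimated by duality. Summing
Markov's inequality over the scales to control oscillations is taken from
\cite[Proposition~3.10]{Passenbrunner}, and exponential supermartingales are a classical
device, see for instance D.A.~Freedman \cite{Freedman}.

\section{Change of measure}\label{sec:measure}

Fix a smartingale $(f_n)$ and a number $0<\lambda\leq(1-q)/2$. Put $h_n=\Delta f_n/a_n$,
with $h_n=0$ where $a_n=0$, so that $|h_n|\leq1$. We define densities recursively by
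\begin{equation}\label{eq:recursion}
	\rho_0=g,\qquad \rho_n=\rho_{n-1}+\lambda m_{n-1}h_n,\qquad\text{where}\quad
	m_n=\sum_{A\in\mathscr A_n}\big(\inf_A\rho_n\big)\charfun_A.
\end{equation}
For dyadic martingales and $g=1$, this is the product
$\prod_{k\leq n}(1+\lambda\operatorname{sign}\Delta f_k)$. In general, $\Delta\rho_n$ is a
constant multiple of $\Delta f_n$ on every atom in $\mathscr A_{n-1}$. Thus $(\rho_n)$ is a
smartingale by \eqref{eq:smart}, and therefore
\begin{equation}\label{eq:stable}
	\int_\Omega u\rho_N\dif\mathbb P=\int_\Omega u\rho_n\dif\mathbb P,
	\qquad u\in S_n,\ N\geq n.
\end{equation}

\begin{lem}\label{lem:density}
	For all $n\geq0$ we have $0<m_n\leq\rho_n\leq(1+\lambda)^n$ and $\rho_n\lesssim m_n$.
\end{lem}
\begin{proof}
	We have $c_0\leq m_0\leq\rho_0\leq1$. If $m_{n-1}>0$, then
	$|\Delta\rho_n|\leq\lambda m_{n-1}$, so that $m_n\geq(1-\lambda)m_{n-1}>0$ and
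	$\rho_n\leq(1+\lambda)\rho_{n-1}$. The first claim follows by induction. We also see that
	$\rho_0\lesssim m_0$ and, as $\lambda\leq1/2$, that $|\Delta\rho_k|\leq m_k$. Applying
	\eqref{eq:osc} to each term of $\rho_n=\rho_0+\sum_{k=1}^n\Delta\rho_k$ now gives, on
	every $A\in\mathscr A_n$,
	\[
		\rho_n-m_n\leq\osc_A\rho_n\lesssim\sum_{k=0}^n q^{n-k}m_k
		\leq m_n\sum_{k=0}^n\Big(\frac q{1-\lambda}\Big)^{n-k}\lesssim m_n,
	\]
	because $q/(1-\lambda)\leq2q/(1+q)<1$.
\end{proof}

To pass to the limit we use the portmanteau theorem \cite[Section~2]{Billingsley}: if finite
positive measures $\mu_j$ on $\Omega$ converge weakly* to $\mu$, then
$\mu(G)\leq\liminf_j\mu_j(G)$ for relatively open sets $G$, and
$\int u\dif\mu_j\to\int u\dif\mu$ for bounded Borel functions $u$ that are continuous at
$\mu$-almost every point.

\begin{thm}\label{thm:measure}
	There are constants $c,C>0$ such that, for every smartingale $(f_n)$ and every
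	sufficiently small $\lambda>0$, some Borel probability measure $\tilde{\mathbb P}$ on
	$\Omega$ has the following properties.
	\begin{enumerate}[(a)]
		\item Every Borel set of positive $\tilde{\mathbb P}$-measure has Hausdorff dimension
		at least $d-C\lambda$.
		\item For all $n\geq1$ and $A\in\mathscr A_{n-1}$, we have
		$\int_A(\Delta f_n-c\lambda a_n)\dif\tilde{\mathbb P}\geq0$.
	\end{enumerate}
\end{thm}
\begin{proof}
	Put $C=1/\log(1/q)$ and assume also that $C\lambda<1$. For $U\in\mathscr F_n$ and
	$N\geq n$, identity \eqref{eq:stable} with $u=g\charfun_U$ and Lemma~\ref{lem:density}
	yield
	\begin{equation}\label{eq:mass}
		\int_U\rho_N\dif\mathbb P\simeq\int_U g\rho_N\dif\mathbb P
		=\int_U g\rho_n\dif\mathbb P\simeq\int_U m_n\dif\mathbb P.
	\end{equation}
	In particular, the positive measures $\rho_N\dif\mathbb P$ have total mass $\simeq1$, and
	a subsequence converges weakly* to a finite non-zero measure $\mu$ on the compact set
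	$\Omega$. It suffices to verify (a) and (b) for $\mu$, since we can then take
	$\tilde{\mathbb P}=\mu/\mu(\Omega)$.

	(a) Given an open ball $B$ of radius $r\leq1$, choose $n\geq0$ with
	$q^{n+1}<r\leq q^n$. By \eqref{eq:osc}, the union $U$ of the atoms in $\mathscr A_n$
	that meet $B$ has diameter $\lesssim r$. So \eqref{eq:mass} and Lemma~\ref{lem:density}
	give
	\[
		\mu(B\cap\Omega)\leq\sup_{N\geq n}\int_U\rho_N\dif\mathbb P
		\lesssim(1+\lambda)^n r^d\leq q^{-C\lambda n}r^d\leq r^{d-C\lambda}.
	\]
	Summing over coverings by balls, we find that $\mu$ vanishes on all Borel sets of zero
	$(d-C\lambda)$-dimensional Hausdorff measure.

	(b) The atoms are convex, so their boundaries have dimension $d-1<d-C\lambda$ and are
	$\mu$-null by (a). Fix $A\in\mathscr A_{n-1}$, and regard $a_n$ and $m_{n-1}$ as constants
	on $A$; we may assume $a_n>0$. The functions $\charfun_A$ and $\charfun_A\Delta f_n$ are
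	continuous $\mu$-almost everywhere. Passing to the limit in \eqref{eq:mass} and
	\eqref{eq:stable}, we obtain $\mu(A)\simeq m_{n-1}|A|$ and
	\[
		\int_A\Delta f_n\dif\mu=\int_A\Delta f_n\,\rho_n\dif\mathbb P
		=\lambda m_{n-1}a_n\int_A h_n^2\dif\mathbb P.
	\]
	The second equality comes from \eqref{eq:recursion}, since $\rho_{n-1}$ contributes
	nothing by \eqref{eq:smart}. On one of the atoms $A',A''$, the function $h_n$ is an
	element of $S$ with supremum norm $1$. Hence $\int_A h_n^2\dif\mathbb P\gtrsim|A|$ by
	\eqref{eq:poly} and (3), and we conclude that
	$\int_A\Delta f_n\dif\mu\gtrsim\lambda a_n\mu(A)$.
\end{proof}

\section{Supermartingales from smartingales}\label{sec:super}

Next we turn the inequality in the mean from Theorem~\ref{thm:measure}(b) into a pointwise
one, at the cost of a factor $2$.

\begin{prop}\label{prop:super}
	Let $(f_n)$ be a smartingale with $f_0=0$ and $|\Delta f_n|\leq L$ for all $n$. Let
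	$0<\delta\leq1$, and let $\tilde{\mathbb P}$ be a Borel probability measure on $\Omega$
	with
	\begin{equation}\label{eq:drift}
		\int_A(\Delta f_n-2\delta a_n)\dif\tilde{\mathbb P}\geq0,\qquad
		A\in\mathscr A_{n-1},\ n\geq1.
	\end{equation}
	Then the functions $\tilde f_n=f_n-\delta V_n$ satisfy $\inf_n\tilde f_n>-\infty$ almost
	surely with respect to~$\tilde{\mathbb P}$.
\end{prop}
\begin{proof}
	Let $A\in\mathscr A_{n-1}$. As $V_n$ is constant on $A$, inequality \eqref{eq:osc} shows
	that
	\[
		\osc_A\tilde f_n\leq2L+\sum_{k=1}^{n-1}\osc_A\Delta f_k\lesssim L.
	\]
	We can therefore fix $t>0$, independent of $n$ and $A$, so small that
	\begin{equation}\label{eq:flat}
		z\leq e^{-t\tilde f_n}\leq(1+\delta/2)z\quad\text{on }A,\qquad\text{where }
		z=\inf_A e^{-t\tilde f_n}.
	\end{equation}
	Using first $e^s-1\geq s$, and then \eqref{eq:flat} together with
	$|\Delta\tilde f_n|\leq2a_n$, we get on $A$
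	\[
		e^{-t\tilde f_{n-1}}-e^{-t\tilde f_n}\geq te^{-t\tilde f_n}\Delta\tilde f_n
		\geq tz(\Delta\tilde f_n-\delta a_n)=tz(\Delta f_n-2\delta a_n).
	\]
	By \eqref{eq:drift}, the right-hand side has non-negative integral over $A$. Thus, if
	$\tilde{\mathbb E}_n$ denotes the conditional expectation given $\mathscr F_n$ under
	$\tilde{\mathbb P}$, then
	\[
		Z_n=\tilde{\mathbb E}_n e^{-t\tilde f_n}
	\]
	is a positive supermartingale. By Doob's convergence theorem, it has a finite limit
	$Z_\infty$ almost surely. Since $e^{-t\tilde f_n}\leq2Z_n$ by \eqref{eq:flat}, the
	sequence $(\tilde f_n)$ is almost surely bounded below.
\end{proof}

\section{Application: Variation inequalities without sparseness}\label{sec:appl}

We now combine the two steps, still under assumptions (1)--(3).

\begin{thm}\label{thm:main}
	Let $(f_n)$ be a smartingale with uniformly bounded differences. For every sufficiently
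	small $\delta>0$, the set
	\[
		E_\delta=\Big\{\inf_n\Big(f_n-\delta\sum_{k=1}^n\mathbb E_k|\Delta f_k|\Big)
		>-\infty\Big\}
	\]
	has Hausdorff dimension at least $d-K\delta$, where $K$ depends neither on $\delta$ nor on
	$(f_n)$. In particular:
	\begin{enumerate}[(i)]
		\item If $\sum_k\mathbb E_k|\Delta f_k|=\infty$ on $\Omega$, then the points at which
		\begin{equation}\label{eq:main}
			\liminf_{n\to\infty}\frac{f_n}{\sum_{k=1}^n\mathbb E_k|\Delta f_k|}>0
		\end{equation}
		form a set of Hausdorff dimension $d$.
		\item If $(f_n)$ is uniformly bounded, or merely $\sup_nf_n(x)<\infty$ for each
		$x\in\Omega$, then the series $\sum_k\mathbb E_k|\Delta f_k|$ converges on a set of
		Hausdorff dimension $d$.
	\end{enumerate}
\end{thm}
\begin{proof}
	Take the measure $\tilde{\mathbb P}$ from Theorem~\ref{thm:measure} with
	$\lambda=2\delta/c$. By property (b), Proposition~\ref{prop:super} applies to the
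	smartingale $(f_n-f_0)$. Since $\mathbb E_k|\Delta f_k|\leq a_k$, it gives
	$\tilde{\mathbb P}(E_\delta)=1$. Property (a) then yields the dimension bound with
	$K=2C/c$.

	Consequently, $E=\bigcup_{\delta>0}E_\delta$ has dimension $d$. At a point of $E_\delta$
	where $\sum_k\mathbb E_k|\Delta f_k|$ diverges, the lower limit in \eqref{eq:main} is at
	least $\delta$. At a point of $E_\delta$ where $\sup_nf_n<\infty$, this series converges.
	So under the respective hypotheses, the conclusions of (i) and (ii) hold on all of $E$.
\end{proof}

\begin{rem}
	Under the normalization $f_0=0$ used in \eqref{eq:makarov}, the divergence hypothesis in
	(i) can be dropped, provided that $(f_n)$ does not vanish identically. Indeed, keep the
	notation of the last two proofs, let $j$ be the first index with $\Delta f_j\not\equiv0$,
	and choose $A\in\mathscr A_{j-1}$ on which $a_j>0$. As $Z_{j-1}=1$, Fatou's lemma gives
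	$\int_AZ_\infty\dif\tilde{\mathbb P}\leq\tilde{\mathbb P}(A)$. Moreover,
	$\tilde{\mathbb P}(A)\simeq m_{j-1}|A|>0$, so $G=A\cap\{Z_\infty\leq1\}$ has positive
	$\tilde{\mathbb P}$-measure.

	We claim that $\liminf_nf_n/V_n\geq\delta$ almost surely on $G$. Where $V_n\to\infty$,
	this is Proposition~\ref{prop:super}. If $V_n(x)$ stays bounded, then by \eqref{eq:osc}
	the oscillation of $\tilde f_n$ on the atom in $\mathscr A_n$ containing $x$ is
	$\lesssim\sum_{k\leq n}q^{n-k}a_k(x)$, which tends to $0$. Hence
	$e^{-t\tilde f_n(x)}\to Z_\infty(x)\leq1$, that is,
	$\lim_nf_n(x)\geq\delta\lim_nV_n(x)>0$. This proves the claim, and with it
	\eqref{eq:main} almost surely on $G$. It remains to apply Theorem~\ref{thm:measure}(a)
	and to let $\delta\to0$.
\end{rem}

\end{document}
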